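# Voting and Bribing: The Limits of Fixed-Parameter and Single-Exponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knop, Koutecký and Mnich showed that bribery with individual prices is fixed-parameter tractable in the number $m$ of candidates for a list of voting rules, in single-exponential time for most of them. They asked which properties of a rule make this possible.

We give conditions that are both sufficient and necessary, for the version of the problem in which the same voters decide $k$ races. Our main result is a dichotomy for all continuous semialgebraic rules: bribery is fixed-parameter tractable in $m+k$ if the winning regions are piecewise linear, and W[1]-hard otherwise. For rules that maximize a total score, single-exponential time is characterized by the rank of the score matrix.

Both barriers occur for well-known rules in a single election. With parameter $m$, Swap Bribery is W[1]-hard for the single transferable vote with fractional transfers, for Phragmén's rule and for Equal Shares. Priced control is W[1]-hard for maximal lotteries. For the Dodgson and Young rules, Swap Bribery is solvable in time double-exponential in $m$, and this is necessary unless NP has $2^{N^{o(1)}}$-time algorithms.

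## 1 Introduction

An election consists of $m$ candidates and $n$ voters, and a voting rule $\mathcal R$ determines its winners. In a bribery problem we may pay voters to change their ballots, to abstain or to participate. We seek the cheapest way of making a designated candidate $c^\star$ win. Such problems also model campaigning and the robustness of election results.

**$\mathcal R$-Multi-Bribery.** Knop, Koutecký and Mnich [KKM20a] combined the standard actions into one problem, $\mathcal R$-Multi-Bribery, in which every voter has individual prices. Its special cases include Swap Bribery and priced control by adding voters (\$CCAV). They solved it in time $2^{\mathrm{poly}(m)}n^{O(1)}$ for natural scoring protocols, C1 rules, maximin and several other rules. For the Kemeny rule their algorithm is double-exponential.

That work responded to two challenges of Bredereck et al. [BCF+14]. The first asks whether algorithms based on Lenstra's theorem, which are typically double-exponential in $m$, can be replaced by direct ones. The second asks for the parameterized complexity of bribery with individual prices, for each voting rule. The answers so far have been positive and have come one family of rules at a time. Accordingly, [KKM20a] ends by asking for checkable properties of a rule that guarantee fixed-parameter or single-exponential algorithms, and for matching lower bounds.

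### 1.1 Our Contribution

View an election as the vector that counts the ballots of each kind. The elections won by a candidate then form its *winning region*, and we call the smooth pieces of its boundary *walls*. A rule is *semialgebraic* if its winning regions are cones described by polynomial inequalities. It is *continuous* if each region is the closure of its interior, which is only a convention about ties. Section 2 has the formal definitions.

We allow the voters to decide $k$ races at once, with a constructive or destructive goal in each race. The case $k=1$ with a constructive goal is the problem of [KKM20a].

**Theorem 1.** *Let $\mathcal R$ be a semialgebraic rule.*

* *(a) If some winning region has a curved wall, then $k$-race $\mathcal R$-\$CCAV is W[1]-hard parameterized by $k$, for a fixed number of candidates. Constructive goals suffice if the number of winners is constant outside a nowhere dense set.*
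* *(b) Otherwise, each winning region agrees with a finite union of polyhedral cones outside a nowhere dense set. If $\mathcal R$ is also continuous, then $k$-race $\mathcal R$-Multi-Bribery is fixed-parameter tractable in $m+k$.*

Thus, unless FPT = W[1], a continuous semialgebraic rule is tractable **if and only if** it is piecewise linear. Hardness can be certified by computing one second derivative.

The races cannot be dropped from this statement. A rule that picks three finalists by plurality and applies a nonlinear rule to them has curved walls. Yet with one race we can try all $n^{O(1)}$ elections on the finalists.

Next consider *outcome scoring rules*, which select the candidates, rankings or committees of maximum total score. The goal in each race is that a designated outcome wins. Let $d(m)$ be the rank of the matrix of score differences.

**Theorem 2.** *For an outcome scoring rule, $k$-race Multi-Bribery can be solved in time $2^{\mathrm{poly}(m,k,d(m))}$ times a polynomial in the input size. Conversely, 3-Dimensional Matching with $d(m)$ elements per side reduces in time $2^{\mathrm{poly}(m)}$ to $4$-race \$CCAV with $m$ candidates.*

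Assume that, for some $\varepsilon>0$, no algorithm solves 3-Dimensional Matching with $N$ elements per side in time $2^{N^\varepsilon}$ for infinitely many $N$. Then single-exponential time is possible **if and only if** $d(m)$ is polynomially bounded. We do not use the Exponential Time Hypothesis, whose refutation was recently reported. The reported algorithms do not save a fixed power in the exponent [Mol26], so they leave this assumption intact.

**Single elections.** Both kinds of hardness occur for standard rules with $k=1$.

**Theorem 3.** *Parameterized by the number of candidates, Swap Bribery is W[1]-hard for STV, for Phragmén's sequential rule and for Equal Shares, and \$CCAV is W[1]-hard for maximal lotteries.*

To our knowledge, earlier hardness results for this parameter need weighted voters or actions that affect many voters at once. Theorem 3 shows that the second challenge has a negative answer for natural rules. Since maximal lotteries depend only on pairwise margins, it also shows that the result of [KKM20a] for all C1 rules does not extend to all C2 rules.

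**Theorem 4.** *For the Dodgson and Young rules, Multi-Bribery can be solved in time $2^{2^{O(m\log m)}}$ times a polynomial in the input size. For both rules, Swap Bribery is NP-hard with $O(\log n)$ candidates. Hence it has no $2^{2^{o(m)}}n^{O(1)}$-time algorithm unless NP has $2^{N^{o(1)}}$-time algorithms.*

For these rules, then, the double-exponential behavior behind the first challenge is inherent. Table 1 summarizes the three regimes.

| voting rule | dependence on $m$ for Multi-Bribery with one race | source |
|---|---|---|
| rules of polynomial rank, such as Kemeny | $2^{\mathrm{poly}(m)}$ | Corollary 7 |
| Dodgson, Young | $2^{2^{O(m\log m)}}$, and not $2^{2^{o(m)}}$ | Theorem 4 |
| STV, Phragmén, Equal Shares, maximal lotteries | W[1]-hard | Theorem 3 |

*Table 1: The three regimes.*

### 1.2 Our Approach

A briber buys the cheapest voters of each kind first. Individual prices can therefore express any convex cost, and convexity is what makes linear rules tractable. A curved wall, seen from the right side, offers a *concave* cost. We choose the convex cost so that it cancels the concave one exactly at a prescribed set of points. This restricts a number to an arbitrary set, and a few such numbers encode a clique.

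The difficulty is that nothing else is known about the rule. We show that the same wall also enforces exact linear equations, because it is affine in the direction in which we measure distance to it. For STV and the two approval rules, a symmetric quadratic identity allows a single wall to do all the work.

### 1.3 Related Work

Fixed-parameter algorithms for rules described by linear inequalities are due to Dorn and Schlotter [DS12]. Yang [Yan14] treats the generalized scoring rules of Xia and Conitzer [XC08]. Bredereck et al. [BFN+20] handle individual prices by mixed integer programming, and Lemma 5 is their argument. Theorem 1(a) is a converse to this line of work.

Faster algorithms for the relevant integer programs appear in [KKM20b, CMZ26, JOS26], and [DRW26] studies polyhedral constraints on the image of an integer program. Lemma 6 adapts the Steinitz technique of [EW20, EHK18]. We include its proof for completeness and claim no priority for it. Our main contribution is the lower bounds and the classifications they give.

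Dodgson Swap Bribery is fixed-parameter tractable in the number of voter types [KKM18]. With unboundedly many candidates, hardness is known for control under the Dodgson and Young rules [FHHN19], and for adding or removing approvals under Phragmén's rule [FGK22]. Bribery in several races generalizes lobbying in multiple referenda [CFRS07].

Encoding choices by points on a strictly convex curve is familiar from norm maximization over polytopes [KKW15] and zonotopes [DJ26, DFG+26]. Section 5.4 is a reduction of this kind. Our Dodgson reduction uses the exact-cover idea of [BTT89].

**Organization.** Section 2 defines the problems, and Section 3 provides two integer programming tools. The algorithms are in Section 4 and the lower bounds in Section 5. Section 6 concludes.

## 2 Voting and Bribing Problems

**Elections.** A *ballot* is a linear order of the candidates together with an approval count $a\in\{0,\dots,m\}$. The voter approves the top $a$ candidates. Let $T$ be the set of ballots, and let $e_t\in\mathbb R^T$ be the unit vector of $t\in T$. All rules are anonymous, so an election is described by its *profile* $s\in\mathbb N^T$. The *margin* $M_{xy}$ is the number of voters who prefer $x$ to $y$ minus the number who prefer $y$ to $x$.

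**Actions.** Following [KKM20a], each voter has integer prices for swapping each pair of candidates when they are adjacent, for changing the approval count, and for being activated or deactivated. A voter may also charge a one-time influence cost. Only active voters count. In Swap Bribery only swaps are allowed, and in \$CCAV only activations. An action is forbidden by giving it a price above the budget.

**Races.** In the $k$-race problem every voter holds one ballot in each of $k$ elections with $m$ candidates. Ballots are changed race by race, whereas activation, deactivation and influence cost apply to the voter as a whole. Each race has a *goal*: its designated candidate must win (constructive) or must not win (destructive). We seek the cheapest actions that meet all goals.

A voter ends up either inactive or with a tuple in $T^k$. We call these the voter's *options*. Their prices are computable in time $2^{O(km\log m)}$ times a polynomial.

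**Winning regions.** A rule is *semialgebraic* if, given $m$ and a candidate $c$, one can compute a first-order formula over the reals, with rational coefficients, that defines a set $W_c\subseteq\mathbb R^T_{\ge0}$ with two properties. The set is closed under positive scaling, and its integer points are the profiles in which $c$ wins. The rule is *continuous* if every $W_c$ is the closure of its interior.

A point $p$ with positive coordinates is a *wall point* of $W_c$ if there is an analytic function $F$ near $p$, with $F(p)=0$ and $\nabla F(p)\ne0$, such that near $p$ the set $W_c$ contains $\{F>0\}$ and misses $\{F<0\}$. The wall $\{F=0\}$ is *curved* at $p$ if the Hessian of $F$ at $p$ is a nonzero quadratic form on the tangent hyperplane. This does not depend on the choice of $F$. Since $W_c$ is a cone,

$$\nabla F(p)\cdot p=0. \tag{1}$$

**Outcome scoring rules.** For each $m$, such a rule has a set of *outcomes* on which the permutations of the candidates act transitively. It also has a permutation-invariant integer score $u(t,o)$ for each ballot $t$ and outcome $o$. The score table is computable in time $2^{\mathrm{poly}(m)}$, and its entries are at most $2^{\mathrm{poly}(m)}$ in absolute value. The outcomes of maximum total score win.

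Thus $o^\star$ wins exactly if $Gs\ge0$, where $G_{o,t}=u(t,o^\star)-u(t,o)$. We put $d(m)=\operatorname{rank}G$. Scoring protocols have $d(m)<m$, and Kemeny rankings have $d(m)\le\binom m2$. The approval Chamberlin–Courant rule with $\lfloor m/2\rfloor$ seats has $d(m)=\binom m{\lfloor m/2\rfloor}-1$, because approving the complement of a committee gives one point to every other committee.

**Voting rules.** The first three rules fill a given number $\sigma$ of seats. Tie-breaking will not matter.

* *STV* (weighted inclusive Gregory method, exact arithmetic). The quota is $Q=\lfloor n/(\sigma+1)\rfloor+1$. Every ballot starts with weight 1 and counts for its top continuing candidate. All continuing candidates whose tally reaches $Q$ are elected and cease to be continuing. The ballots of an elected candidate with tally $\tau$ then pass on, with weights multiplied by $1-Q/\tau$. If nobody reaches $Q$, a candidate of lowest tally is eliminated.
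* *Phragmén.* Voters earn money at unit rate, and all candidates have the same price. As soon as the approvers of a candidate jointly hold the price, they spend all their money to elect it. The process stops when the seats are filled.
* *Equal Shares* (without completion). Each voter has budget 1, and a candidate costs $n/\sigma$. Repeatedly elect the candidate whose approvers can pay for it with the smallest maximum payment. Each approver pays that amount or, if it is smaller, their remaining budget.
* *Maximal lotteries.* A probability distribution $\ell$ on the candidates is maximal if $M\ell\le0$. The winners are the candidates in the support of some maximal lottery.
* *Dodgson and Young.* The score of a candidate is the least number of adjacent swaps (Dodgson) or voter deletions (Young) that make all its margins positive. The candidates of least score win.

## 3 Choosing Options under Linear Constraints

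### 3.1 Mixed integer programs

**Lemma 5** (after [BFN+20]). *Suppose that the profile of each race must satisfy a given system of weak or strict linear inequalities and congruences. A cheapest choice of options can be found in time $2^{\mathrm{poly}(|T|^k)}$ times a polynomial in the input size. If the inequalities have real algebraic coefficients that depend only on $m$, the problem remains fixed-parameter tractable in $m+k$.*

*Proof.* For each $\tau\in T^k$, an integer variable $s_\tau$ counts the voters who end with $\tau$. For each voter $v$ and option $o$, take a continuous variable $x_{v,o}\ge0$. Require $\sum_o x_{v,o}=1$ and $\sum_v x_{v,\tau}=s_\tau$.

The constraints on the races involve only the $s_\tau$. Each race needs at most $|T|$ further integer variables, to express that its profile lies in a coset of a lattice. For fixed integral $s$, what remains is a transportation problem, which has an integral optimum. A mixed integer program with $p$ integer variables can be solved in time $2^{\mathrm{poly}(p)}$ times a polynomial [Len83, Kan87]. This proves the first claim.

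For an affine form with algebraic coefficients, Liouville's inequality gives a computable $e$ such that its value on a profile with at most $n$ voters is zero or at least $(n+2)^{-e}$ in absolute value. So each inequality can be replaced by an equivalent rational one with $O(e\log(n+2))$-bit coefficients. ∎

### 3.2 Systems of low rank

**Lemma 6.** *Suppose that each option $o$ has a vector $g(o)\in\mathbb Z^q$ with $\|g(o)\|_\infty\le\Delta$, and that these vectors span a space of dimension at most $d$. Given $b\in\mathbb Z^q$, a cheapest choice $(o_v)$ with $\sum_v g(o_v)\ge b$ can be found in time $(2d\Delta)^{O(d^2)}$ times a polynomial in the input size.*

*Proof.* Let $y=\sum_v g(o_v)$. We minimize $\Omega=\text{price}+\Pi\sum_i\max(0,b_i-y_i)$, where $\Pi$ exceeds the difference of any two total prices. Compare the current choice with an optimal one. Let $J$ be the set of voters on which they differ, and let $\delta_v$ be the change of $g$ at voter $v$. Put $\Gamma=(8d\Delta+1)^d$.

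We claim that $J$ splits into parts of size at most $\Gamma$ whose sums agree weakly in sign, coordinate by coordinate, with $\delta=\sum_{v\in J}\delta_v$. Suppose that $|J|>\Gamma$. The Steinitz lemma [GS80] states that vectors of norm at most $\alpha$ that sum to zero in a $d$-dimensional normed space can be ordered with all partial sums of norm at most $d\alpha$. Apply it to the vectors $\delta_v-\delta/|J|$, with $\alpha=4\Delta$.

By comparing volumes, a $d$-dimensional ball of radius $4d\Delta$ contains at most $\Gamma$ points at pairwise distance at least 1. So two of the first $|J|$ partial sums are at distance less than 1. Between them lies a nonempty proper subset of $J$ whose sum is at distance less than 1 from $\theta\delta$, for some $0<\theta<1$. This sum is integral, so each of its coordinates lies between $0$ and the corresponding coordinate of $\delta$. The same then holds for the complementary subset. Recursion proves the claim.

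For a convex function $\psi$ and numbers $a_j$ of equal sign,
$$\sum_j\big(\psi(y+a_j)-\psi(y)\big)\le\psi\Big(y+\sum_ja_j\Big)-\psi(y).$$
Hence changing one of the parts closes at least a $1/n$ fraction of the gap to the optimum of $\Omega$.

A dynamic program over the voters finds a change that is at least as good. Its state is the change of $y$ so far. This is an integer vector of norm at most $2\Delta\Gamma$ in a $d$-dimensional space, so there are at most $(4\Delta\Gamma+1)^d$ states. Since $\Omega$ is integral, polynomially many improvements reach the optimum. ∎

## 4 Algorithms for Voting and Bribing

### 4.1 Flat walls

Fix $m$. By [BCR98, Proposition 9.1.8], the open orthant can be partitioned into finitely many connected semialgebraic analytic manifolds, called *strata*. On each stratum the set of winners is constant. The closure of a stratum consists of the stratum and of strata of smaller dimension. The strata can be defined over the real algebraic numbers.

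Near a point of a stratum $S$ of codimension one, the complement of $S$ has two sides, and each side lies in a single open stratum. Since $S$ is connected, either all or none of its points are wall points of $W_c$.

*Proof of Theorem 1(b).* If no wall is curved, every codimension-one stratum of wall points has vanishing second fundamental form. It therefore lies in a hyperplane. This hyperplane has algebraic coefficients and, by (1), passes through the origin.

Consider an open cell of the arrangement of these hyperplanes in the open orthant. It stays connected when the strata of codimension at least two are removed. In what remains, membership in $W_c$ does not change from one side of a stratum to the other. So $W_c$ contains all of the cell or none of it, up to a nowhere dense set. This proves the first claim.

If $\mathcal R$ is continuous, then $W_c$ is the union of the closures of the cells of the first kind. We can find such a description by enumerating unions of cones with algebraic coefficients and testing equality with Tarski's decision procedure. Both $W_c$ and its complement are now finite unions of sets defined by linear inequalities. We try every choice of one such set per race and apply Lemma 5. ∎

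### 4.2 Rules of low rank

**Corollary 7.** *Suppose that for each goal one can list, in time $2^{\mathrm{poly}(m)}$, integer systems $Gs\ge b$ whose solutions together are the profiles that meet the goal. Suppose that each $G$ has rank at most $d$ and entries at most $2^{\mathrm{poly}(m)}$ in absolute value. Then $k$-race Multi-Bribery can be solved in time $2^{\mathrm{poly}(m,k,d)}$ times a polynomial.*

*Proof.* Guess one system per race. Give each option the concatenation of the corresponding columns, and give inactivity the zero vector. These vectors span at most $kd$ dimensions, so Lemma 6 applies. ∎

This proves the upper bound in Theorem 2. For the Kemeny rule with one race, guess the winning ranking. Then $d\le\binom m2$ and $\Delta\le\binom m2$, and the dependence on $m$ is $m^{O(m^4)}$.

### 4.3 Dodgson and Young

*Proof of the upper bound in Theorem 4.* The score of a candidate $c$ is the value of a program
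$$\min\{w\cdot x: Ax=b(s),\ x\in\mathbb Z_{\ge0}^p\}.$$
For each ballot, the variables count the voters who are deleted or kept (Young), or in whose vote $c$ rises by a given number of places (Dodgson). There are also slack variables for the margins. Here $w\ge0$, the map $b$ is affine with integer coefficients, $A$ has full row rank, and $p=2^{O(m\log m)}$. All subdeterminants of $A$ are at most some $\delta=2^{\mathrm{poly}(p)}$ in absolute value.

Write $x_B(s)$ for the basic solution of a basis $B$. By the proximity theorem of [CGST86], if the program is feasible and $B$ is an optimal basis of its relaxation, then some optimal solution is within $\ell_\infty$-distance $p\delta$ of $x_B(s)$. It thus equals $x_B(s)+z$, where $Az=0$, $\|z\|_\infty\le p\delta$ and $z\in(\det A_B)^{-1}\mathbb Z^p$.

Over all $c$, $B$ and $z$, the coordinates of $x_B(s)+z$ are $2^{\mathrm{poly}(p)}$ affine functions of $|T|\le p$ variables. They have $2^{\mathrm{poly}(p)}$ sign patterns, which can be enumerated in that time. Guess the pattern of the final profile. It determines the feasible bases, and so for each $c$ it yields an optimal basis $B_c$ or shows that the score is infinite. Guess also the residue of $s$ modulo $\prod_c|\det A_{B_c}|$.

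These guesses determine for which $z$ the vector $x_{B_c}(s)+z$ is nonnegative and integral. Hence every score is either infinite or a known affine function of $s$, and the goal becomes a linear system. Apply Lemma 5 to each of the $2^{\mathrm{poly}(p)}$ guesses. ∎

## 5 Lower Bounds and Hardness

### 5.1 Selecting differences

An instance of *Difference Selection* consists of an integer $K\ge3$, an integer $N$ in unary, and a nonempty set $S_e\subseteq\{1,\dots,N\}$ for each pair $e=ij$ with $1\le i<j\le K$. It asks for numbers $\xi_e\in S_e$ with

$$\xi_{ij}+\xi_{jl}=\xi_{il}\qquad\text{for all } i<j<l. \tag{2}$$

**Lemma 8.** *Difference Selection is W[1]-hard parameterized by $K$.*

*Proof.* We reduce from Multicolored Clique with $K$ classes [FHRV09], using a standard Sidon-type labeling. Number the vertices $1,\dots,\nu$ class by class, and put $\lambda(v)=v+Hv^2+H^2v^3$ with $H=3\nu^3+1$. A sum of three labels determines the first three power sums of the three vertices, and hence their multiset.

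Let $S_{ij}$ consist of the numbers $\lambda(w)-\lambda(v)$ for the edges $vw$ with $v$ in class $i$ and $w$ in class $j$. We may assume that these sets are nonempty. A clique gives a solution. Conversely, given a solution, fix an edge representing each $\xi_e$. Each equation in (2) equates two sums of three labels, so its three edges form a triangle. Any two chosen edges at the same class occur in a common equation. Thus the chosen edges form a clique. ∎

### 5.2 Curved walls

Call a vector $e_t-e_{t'}$ with $t\ne t'$ a *move*. A *goal set* is a winning region or its complement.

A *bend* of a goal set $W$ consists of a positive point $p$ with algebraic coordinates, an analytic function $F$ near $p$ with $F(p)=0$, and two moves $h,\omega$. We require that near $p$ the set $W$ contains $\{F>0\}$ and misses $\{F<0\}$, and that

$$F(s+a\omega)=F(s)+a,\qquad \partial_h^2F(p)>0.$$

At a bend, the number of $\omega$-moves needed to reach $W$ is a strictly concave function of the number of $h$-moves. Theorem 1(a) follows from the next two lemmas.

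**Lemma 9.** *If a winning region has a curved wall, then some goal set has a bend. If the number of winners is constant outside a nowhere dense set, then some winning region has a bend.*

*Proof.* Being curved is an open condition along the wall. So we may take the curved point $p$ to be an algebraic point of a codimension-one stratum from Section 4.1. The two sides of this stratum have different sets of winners.

By (1), the normal at $p$ has both positive and negative entries. Hence some move $\omega$ is transversal to the wall. For $s$ near $p$, let $F(s)$ be the unique small $a$ such that $s-a\omega$ lies on the wall. This function is analytic and satisfies $F(s+a\omega)=F(s)+a$. It is homogeneous of degree one, so its Hessian $H$ at $p$ satisfies $Hp=0$.

Since the wall is curved, $H\ne0$. The space $\mathbb R^T$ is spanned by $p$ and the vectors of coordinate sum zero, so $H$ is a nonzero form on the latter. These have the basis $\{e_t-e_{t^*}\}_{t\ne t^*}$, whose pairwise differences are moves too. By polarization, $h^{\mathsf T}Hh\ne0$ for some move $h$. Replacing $(F,\omega)$ by $(-F,-\omega)$ if necessary, we get $h^{\mathsf T}Hh>0$.

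Choose a candidate who wins on exactly one side, and let $W$ be the goal set of this candidate that contains the side $F>0$. If both sides have equally many winners, we can choose a candidate who wins on the side $F>0$. ∎

**Lemma 10.** *If a goal set $W$ has a bend, then $k$-race \$CCAV with the goal $W$ in every race is W[1]-hard parameterized by $k$.*

*Proof.* We reduce from Difference Selection. All hidden constants depend only on the bend. Write $h=e_t-e_{t'}$ and $\omega=e_{t_+}-e_{t_-}$. By (1), some ballot $t_0$ has $\partial_{t_0}F(p)>0$. Fix a small ball $\mathcal B$ around $p$ and a rational $\kappa>0$ such that, on $\mathcal B$, the gradient of $F$ is bounded, $\partial_{t_0}F\ge\kappa$ and $\partial_h^2F\ge2\kappa$.

Let $q=\binom K2$, let $B$ be a sufficiently large constant multiple of $q^2N$, and let $L=\lfloor\kappa B^2/(9q)\rfloor$. Every profile below is within distance $O(qBN)$ of $Lp$, and hence lies in $L\mathcal B$. There, a point lies in $W$ if $F_L(s)=LF(s/L)$ is positive, and outside $W$ if it is negative.

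**Base profiles.** The function $F_L$ increases along $e_{t_0}$ and along $\omega$, with slope bounded away from zero. Starting from $\lfloor Lp\rfloor$ and evaluating the rule, we therefore find integer profiles $P_0=Lp+O(1)$ and $P\in P_0+\mathbb Z\omega$ such that, for all integers $j$ in our range,
$$P_0+je_{t_0}\in W\iff j\ge0,\qquad P+j\omega\in W\iff j\ge0 .$$
The two profiles have the same number of voters.

**A concave cost.** For an integer $0\le x\le BN$, let $\zeta(x)$ be the least integer $z$ in our range with $P+xh+z\omega\in W$. It is computable in polynomial time. The function $G(x)=F_L(P+xh)$ satisfies
$$G''\ge 2\kappa/L,\qquad -G(x)\le\zeta(x)\le-G(x)+1 .$$
Fix an integer $R=O(BN)$ with $R\ge BN$ and $|\zeta|\le R$.

**A convex cost.** Let $f_e$ be the function on $[B\min S_e,\,B\max S_e]$ that interpolates $-\zeta$ linearly between consecutive points of $BS_e$. The slopes of consecutive chords of $G$ increase by at least $2\kappa B/L\ge18q/B$. Replacing $G$ by $-\zeta$ changes each slope by at most $1/B$. So $f_e$ is convex.

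For an integer $x$ between consecutive points $Bs<Bs'$ of $BS_e$, we have $f_e(x)+\zeta(x)\ge\frac\kappa L(x-Bs)(Bs'-x)-1$. Consequently,

$$f_e(x)+\zeta(x)\ \begin{cases}=0&\text{if }x\in BS_e,\\ \ge-1&\text{always},\\ >q-1&\text{if }\operatorname{dist}(x,BS_e)\ge B/4.\end{cases} \tag{3}$$

The last case holds because $\kappa B^2/(8L)>q$.

**Voters.** The latent voters form groups, and all voters of a group cast the same ballots. Each group $g$ has an offset $o_g$. Its *value* $y_g$ is the number of its activated voters minus $o_g$.

| group | size | offset | value |
|---|---|---|---|
| $X_e$, for each pair $e$ | $B(\max S_e-\min S_e)$ | $-B\min S_e$ | $x_e$ |
| $X'_e$, for each pair $e$ | $R$ | $R$ | $x'_e$ |
| $Z_e$, for each pair $e$ | $2R$ | $R$ | $z_e$ |
| $Z_0$ | $2qR$ | $qR$ | $z_0$ |

A race is specified by a base profile and a ballot $\tau(g)$ for each group. Its initially active voters cast the base profile minus $\sum_g o_ge_{\tau(g)}$. This vector is nonnegative and has the same total in every race, so the ballots of the different races can be combined into voters. The final profile of the race is its base profile plus $\sum_g y_ge_{\tau(g)}$.

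**Prices.** Every latent voter costs $\Pi$ plus a surcharge. The surcharge is 1 in each $Z_e$, and 0 in each $X_e'$ and in $Z_0$. The surcharges in $X_e$ are the successive unit increments of $f_e$. By convexity, buying the cheapest voters of each group gives total surcharge $\theta+\sum_e(f_e(x_e)+z_e)$, for a constant $\theta$.

Let $\Pi$ exceed $|\theta|$ plus the sum of the absolute values of all surcharges. Set the budget to $\Pi\sum_g o_g+\theta$, and scale all prices to integers. The budget forces $\sum_g y_g\le0$.

**Races.** There are three kinds of races, $O(K^3)$ in total.

1. One race has base $P_0$, and all groups vote $t_0$. Its goal is met exactly if $\sum_g y_g\ge0$. So from now on $\sum_g y_g=0$, and the budget says that $\sum_e(f_e(x_e)+z_e)\le0$.

2. For a set $Y$ of groups, take a race with base $P$ in which the groups in $Y$ vote $t_+$ and all others vote $t_-$. Its final profile is $P+(\sum_{g\in Y}y_g)\,\omega$, so it enforces $\sum_{g\in Y}y_g\ge0$. Together with the race for the complement of $Y$, it enforces equality. We use such pairs of races to enforce $x_e+x'_e=0$ for all $e$, and $x_{ij}+x_{jl}+x'_{il}=0$ for all $i<j<l$.

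3. For each $e$, take a race with base $P$ in which $X_e$ votes $t$, $X_e'$ votes $t'$, $Z_e$ votes $t_+$, and all other groups vote $t_-$. Its final profile is $P+x_eh+z_e\omega$, so it enforces $z_e\ge\zeta(x_e)$.

**Correctness.** Given a solution $\xi$, take $x_e=-x_e'=B\xi_e$, $z_e=\zeta(x_e)$ and $z_0=-\sum_e z_e$. All goals are met, and by (3) so is the budget.

Conversely, a successful bribery has $\sum_e(f_e(x_e)+\zeta(x_e))\le0$. By (3), each $x_e$ is at distance less than $B/4$ from some $B\xi_e$ with $\xi_e\in S_e$. Since $x_{ij}+x_{jl}=x_{il}$, the integer $\xi_{ij}+\xi_{jl}-\xi_{il}$ has absolute value less than $3/4$. Thus (2) holds. ∎

### 5.3 Maximal lotteries

Suppose that all voters rank a set $X$ of candidates consecutively. For a *composition-consistent* ordinal rule, a member of $X$ wins exactly if it wins the election restricted to $X$ and $X$ wins the election in which $X$ is contracted to one candidate.

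Given $k$ races, substitute race $i+1$ for the designated candidate of race $i$ in every vote, for all $i<k$. This gives one election with $k(m-1)+1$ candidates. In it, the last designated candidate wins exactly if all $k$ constructive goals are met. Lemma 10 therefore gives the following.

**Corollary 11.** *If a winning region of a composition-consistent semialgebraic rule has a bend, then \$CCAV with one race is W[1]-hard parameterized by $m$.*

*Proof of Theorem 3 for maximal lotteries.* The rule is semialgebraic, and it is composition-consistent [Las00, BBS16]. Take candidates $x,y,z,c$ and a positive integer profile $p$ with $M_{xy}=M_{yz}=M_{zx}=2$ and $M_{cx}=M_{cy}=M_{cz}=0$. It exists by McGarvey's construction, after adding a copy of every ballot.

Near $p$, the unique maximal lottery $\ell$ of the election on $\{x,y,z\}$ is proportional to $(M_{yz},M_{zx},M_{xy})$. So $(M\ell)_c$ has the sign of
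$$F=\frac{M_{cx}M_{yz}+M_{cy}M_{zx}+M_{cz}M_{xy}}{2M_{yz}} .$$

If $F>0$, then $\ell$ is not maximal in the full election, so every maximal lottery uses $c$. If $F<0$, then $\ell$ is maximal. Every maximal $\ell'$ then satisfies $\ell'^{\mathsf T}M\ell=-\ell^{\mathsf T}M\ell'\ge0$, which forces $\ell'_c=0$.

Let $\omega$ replace a vote $x\succ c\succ y\succ z$ by $c\succ x\succ y\succ z$. Let $h$ replace a vote $y\succ x\succ z\succ c$ by $x\succ y\succ c\succ z$. Then $F(s+a\omega)=F(s)+a$ and $F(p+ah)=a+a^2$. This is a bend of $W_c$. ∎

### 5.4 STV, Phragmén and Equal Shares

For a real vector $\xi$ indexed by the pairs $i<j$, let $\beta_i(\xi)=\sum_{l<i}\xi_{li}-\sum_{l>i}\xi_{il}$. Then $\sum_i\beta_i=0$, and comparing coefficients gives

$$\sum_e\xi_e^2-\frac1K\sum_i\beta_i(\xi)^2=\frac1K\sum_{i<j<l}(\xi_{ij}+\xi_{jl}-\xi_{il})^2 . \tag{4}$$

*Proof of Theorem 3 for these rules.* We reduce from Difference Selection. Let $u$ be a sufficiently large constant multiple of $K^3N^3$, and put
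$$B=u^2,\quad L=u^3,\quad \rho=2K^3L,\quad D=\rho+2K^2L,\quad U=(K+1)L .$$
Note that $KD=(K+1)\rho$ and $\rho KU/D=K^2L$.

**The election.** The candidates are $a_1,\dots,a_K,c^\star,r$ and, for the two approval rules, a dummy $b$. The table shows the top of each ballot. A bar marks the end of the approved candidates.

| voters | number | STV | approval rules |
|---|---|---|---|
| linked, for each $i$ | $U$ | $a_i\succ a_j\succ c^\star$ | $c^\star\succ a_i\mid a_j$ |
| plain, for each $i$ | $D-U$ | $a_i\succ r$ | $a_i\mid$ |
| loyal | $\rho-U$ | $c^\star$ | $c^\star\mid$ |
| reserve | $2L$ | $r\succ c^\star$ | $b\mid c^\star$ |
| fillers | see below | $r$ | $r\mid$ |

For each pair $e=ij$, exactly $B\max S_e$ linked voters of $a_i$ have partner $a_j$ and may swap $a_i$ with $a_j$. The remaining linked voters have an arbitrary partner. Reserve voters may swap their top two candidates. All other swaps are forbidden.

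Suppose that we bribe $B\xi_e$ voters for each pair $e$, where $\xi_e$ need not be an integer, and $w$ reserve voters. Put $\delta_i=B\beta_i(\xi)$, so that $|\delta_i|\le BKN<L$. Then $a_i$ has $D+\delta_i$ supporters, of whom $U+\delta_i$ are linked.

Imagine that each voter has one unit of money and that the supporters of each $a_i$ share a cost of $\rho$ equally. The linked, loyal and bribed reserve voters are then left with
$$KU+\rho-U+w-\rho\sum_i\frac{U+\delta_i}{D+\delta_i}\;=\;\rho+(w+\gamma-L), \tag{5}$$
where
$$\gamma=\mu\sum_i\delta_i^2\,\frac{D}{D+\delta_i},\qquad \mu=\frac{\rho(D-U)}{D^3}.$$
Here we used $\sum_i\delta_i=0$ and $\frac1{D+\delta}=\frac1D-\frac\delta{D^2}+\frac{\delta^2}{D^2(D+\delta)}$. We claim that under each rule

$$c^\star\text{ wins if } w+\gamma>L,\quad\text{and loses if } w+\gamma\le L-1. \tag{6}$$

*STV.* Use $K+1$ seats and $(K-1)L-1$ fillers. Then $n=(K+2)\rho-1$, and the quota is $\rho$. Exactly $a_1,\dots,a_K$ reach the quota on first preferences. After their surpluses are transferred, $c^\star$ has the tally (5), and $c^\star$ and $r$ together have $2\rho-1$. This gives (6).

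*Phragmén.* Use $K+1$ seats, $\rho$ fillers, and price $\rho$. The $a_i$ have disjoint sets of approvers. Every other candidate has at most $\rho+K^2L+L$ approvers, which is fewer than any $a_i$ has. So the $a_i$ are elected first, at the times $\rho/(D+\delta_i)<1$. Candidate $r$ becomes affordable at time 1, and $b$ only later. By time 1, the approvers of $c^\star$ would hold the amount (5). This gives (6).

*Equal Shares.* Use $K+2$ seats and $(K-1)L$ fillers, so that a candidate costs $\rho$. By the same comparison of approval counts, the $a_i$ are elected first, with equal payments. Then $c^\star$ is elected exactly if (5) is at least $\rho$. This gives (6).

**Prices.** Let $f_e$ equal $(\min S_e)^2$ on $[0,\min S_e]$, and let it interpolate $\xi^2$ linearly between consecutive points of $S_e$. It is convex and nondecreasing. It equals $\xi^2$ on $S_e$, and
$$f_e(\xi)\ge\xi^2+\tfrac12\operatorname{dist}(\xi,S_e). \tag{7}$$

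Price the voters of pair $e$ by the increments of $f_e$ in steps of $1/B$. The cheapest $B\xi_e$ of them then cost $f_e(\xi_e)-f_e(0)$. Each reserve voter costs $1/\Lambda$, where $\Lambda=K\mu B^2$.

Since $\frac1{2D}\le\mu\le\frac1D$, we have $\Lambda=\Theta(u/K^2)$. Moreover, $0\le\gamma\le L-1$ and
$$\frac\gamma\Lambda=\frac1K\sum_i\beta_i(\xi)^2+O(N^3/u).$$

By (6), the least winning $w$ differs from $L-\gamma$ by at most 1, and there are enough reserve voters. So, for each $\xi$, the cheapest successful bribery costs $\theta+\Phi(\xi)$ up to an error $O((N^3+K^2)/u)$, where
$$\theta=\frac L\Lambda-\sum_ef_e(0),\qquad \Phi(\xi)=\sum_ef_e(\xi_e)-\frac1K\sum_i\beta_i(\xi)^2 .$$
By the choice of $u$, the error is at most $1/(40K)$. Set the budget to $\theta+1/(40K)$, and scale all prices to integers. They remain polynomially bounded.

**Correctness.** By (4), a solution of Difference Selection has $\Phi(\xi)=0$, so it fits the budget. Conversely, a successful bribery has $\Phi(\xi)\le1/(20K)$. By (4) and (7),
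$$\Phi(\xi)\ge\frac12\sum_e\operatorname{dist}(\xi_e,S_e)+\frac1K\sum_{i<j<l}(\xi_{ij}+\xi_{jl}-\xi_{il})^2 .$$
So every distance and every $|\xi_{ij}+\xi_{jl}-\xi_{il}|$ is less than $1/4$. The nearest points of the sets $S_e$ are integers, and hence satisfy (2). There are at most $K+3$ candidates. ∎

### 5.5 Rank matters

*Proof of the lower bound in Theorem 2.* Let $d=d(m)\ge1$. Choose ballots $t_1,\dots,t_d$ whose columns $g_1,\dots,g_d$ in $G$ are linearly independent, and let $w_i$ be the sum of the entries of $g_i$. By symmetry, the profile $\mathbf 1$ with one copy of each ballot ties all outcomes, so $G\mathbf 1=0$. In particular, the column $g_0$ of some ballot $t_0$ has a positive entry.

The active voters cast $d\mathbf 1-\sum_{i=1}^de_{t_i}$ in each of the first three races, and $d\mathbf 1-de_{t_0}$ in the fourth. For each triple $(i,j,l)$ of the matching instance, add a latent voter with ballots $(t_i,t_j,t_l,t_0)$ and price $\Pi+w_i+w_j+w_l$. Here $\Pi>6(d+1)\max_i|w_i|$. The budget is $d\Pi+3\sum_iw_i$.

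A perfect matching meets the budget and ties all outcomes in all races. Conversely, suppose that activating $j$ voters succeeds. The fourth race requires $(j-d)g_0\ge0$, and the budget requires $j\le d$. So $j=d$.

Let $y^a_i+1$ be the number of chosen triples whose $a$-th entry is $i$. Race $a\le3$ requires $\sum_iy^a_ig_i\ge0$. The budget says that the entries of these three vectors sum to at most zero. So all three vanish, and independence gives $y^a=0$. The chosen triples form a perfect matching. ∎

If $d(m)$ is not polynomially bounded, a single-exponential algorithm would thus solve 3-Dimensional Matching in time $2^{N^\varepsilon}$ for every $\varepsilon>0$ and infinitely many $N$. This is the equivalence stated after Theorem 2.

### 5.6 Logarithmically many candidates: Dodgson and Young

We reduce from Hitting Set in 3-partite 3-uniform hypergraphs. This problem is NP-hard by a reduction from Vertex Cover. Subdividing every edge twice raises the optimum by the number of edges and makes the graph tripartite. Then add to each edge a private vertex in the remaining part.

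Let $N\ge6$ be the number of vertices plus hyperedges, and let $\ell=\lceil\log_2N\rceil$. Take a set $D$ consisting of four *markers* $t_0,\dots,t_3$ and three blocks $D_1,D_2,D_3$ of size $2\ell$. Give the vertices $v$ of part $i$ distinct $\ell$-subsets $C_v\subseteq D_i$. For such a vertex, and for a hyperedge $e=v_1v_2v_3$, put
$$A_v=\{t_i\}\cup C_v,\qquad A_e=\{t_0\}\cup\bigcup_{i=1}^3(D_i\setminus C_{v_i}).$$

Each of these $N$ sets has exactly one marker. Four of them cover $D$ exactly if they belong to a hyperedge and its three vertices, and in that case they partition $D$.

Both elections have one *set voter* for each set. The set voter of a vertex has one allowed swap, of price 1, and all other swaps are forbidden. The budget is that of the Hitting Set instance. There are $\Theta(N)$ voters and $O(\log N)$ candidates. To prove the lower bound in Theorem 4, it suffices to show that $c^\star$ wins exactly if no four unbribed set voters cover $D$.

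**Young.** The candidates are those in $D$ and $r,c^\star,g,g'$. Let $\Lambda=3N$. There are three kinds of voters.

* The voter of a set $A$ with marker $t$ votes $c^\star\succ g\succ g'\succ D\setminus A\succ r\succ t\succ A\setminus\{t\}$. For a vertex, the allowed swap exchanges $r$ and $t$.
* Four *special* voters vote $r\succ D\succ g\succ g'\succ c^\star$, and a fifth votes $D\succ r\succ g\succ g'\succ c^\star$.
* There are $2\Lambda$ *padding* voters $g\succ r\succ g'\succ D$ and $2\Lambda$ padding voters $g'\succ D\succ r\succ g$. Candidate $c^\star$ comes directly after $r$ in $\Lambda$ votes of the first kind and in $\Lambda+N-4$ votes of the second kind. It comes first in the other padding votes.

Whatever the bribery, $r$ beats $c^\star$ by the margin $N-3$, and $c^\star$ beats every other candidate by more than $N$. So $c^\star$ has score $N-2$, and only $r$ can have a smaller score.

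Consider a set of retained voters in which all margins of $r$ are positive. The margins against $g$ and $g'$ sum to twice the difference between the numbers of retained special voters and retained set voters. So at most four set voters are retained, and the score of $r$ is at least $N-4$.

Equality requires retaining all padding voters, all special voters and four set voters. Then $r$ beats $g$, $g'$ and $c^\star$. Its margin against $x\in D$ is $2j-1$, where $j$ of the four set voters prefer $r$ to $x$. A bribed set voter prefers every marker to $r$. Hence the score of $r$ is $N-4$ exactly if four unbribed set voters cover $D$.

The score cannot be $N-3$. That would leave an even number of voters, so all margins of $r$ would be at least 2, and one more voter could be retained. This proves the claim for the Young rule.

**Dodgson.** The candidates are those in $D$, the candidates $r$ and $c^\star$, and two sets $F,F'$ of five dummies each. Fix distinct $f,f'\in F$. Let $j=N+|D|+4$ and $\Lambda=2j$. Unlisted candidates come last.

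* The voter of a set $A$ with marker $t$ votes $c^\star\succ f\succ t\succ A\setminus\{t\}\succ f'\succ r$. For a vertex, the allowed swap exchanges $f$ and $t$.
* For each set $A$, a further voter votes $c^\star\succ D\setminus A\succ F\succ r$.
* There are $2\Lambda$ voters $r\succ c^\star$.
* There are $\Lambda$ voters $D\succ F\succ r$ and $\Lambda$ voters $D\succ F'\succ r$. Candidate $c^\star$ comes directly after $r$ in $j$ of these votes, and first in the others.

Bribery changes no margin of $r$ or $c^\star$. Candidate $c^\star$ loses only to $r$. It needs $j-N+1=|D|+5$ more voters against $r$, and each costs one swap. So its score is $|D|+5$. Every candidate other than $r$ and $c^\star$ is preferred to $c^\star$ by at most $j$ voters, and so has a larger score.

Candidate $r$ ties with every member of $D$ and beats everyone else. As usual, it suffices to consider swaps that move $r$ up, and $r$ must pass each member of $D$ in some vote. Doing so outside the set voters costs five additional swaps with dummies. Otherwise the four markers require four different set voters. Each of them costs one additional swap for $f'$, and another for $f$ if the voter is bribed.

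Thus the score of $r$ is at most $|D|+4$ only if four unbribed set voters cover $D$. Conversely, four such sets partition $D$ and give the score $|D|+4$. This proves the claim for the Dodgson rule, and completes the proof of Theorem 4. ∎

## 6 Conclusions and open problems

With several races and individual prices, two invariants govern bribery with few candidates. Curvature decides fixed-parameter tractability for continuous semialgebraic rules. Rank decides single-exponential time for outcome scoring rules. In a single election, standard rules occur in each of the three resulting regimes.

Several questions remain open.

* Is there a characterization for a single race? By the example in Section 1.1, it must take into account how many curved directions a rule can use at once.
* Our W[1]-hardness proofs need many different prices, and the proof for STV needs exact transfer values. What is the complexity of STV, Phragmén and Equal Shares under uniform prices, or for Shift Bribery?
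* Can the remaining factor $\log m$ in the top exponent of Theorem 4 be removed?
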